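\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Edgeworth expansions for the stochastic heat equation]
{Edgeworth expansions of all orders for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the stochastic heat equation on the line with space-time white noise and a Lipschitz coefficient. The normalized integral of $u(t,\cdot)$ over $[-R,R]$ is known to be within $O(R^{-1/2})$ of the standard normal law in total variation. With no additional hypothesis, we prove that it has a smooth density, which admits an Edgeworth expansion of every order in the Schwartz topology. We deduce the leading terms of the total variation distance, the relative entropy and the relative Fisher information, and we show that the rate $R^{-1/2}$ is exact for nonconstant monotone coefficients.
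\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:she}
\frac{\partial u}{\partial t}=\frac12\Delta u+\sigma(u)\dot W,
\qquad u(0,\cdot)=1,
\end{equation}
where $\dot W$ is a Gaussian white noise on $\R_+\times\R$ and $\sigma:\R\to\R$ is Lipschitz. Write $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/(2t)}$. By the solution we mean the unique adapted random field, with second moments bounded on bounded time intervals, for which
\begin{equation}\label{eq:mild}
u(t,x)=1+\int_0^t\int_\R p_{t-s}(x-y)\sigma(u(s,y))\,W(ds,dy);
\end{equation}
see \cite{Walsh}. We fix $t>0$ throughout, and study the law of
\begin{equation}\label{eq:FR}
F_R=\frac{G_R}{\sigma_R},\qquad\text{where}\quad
G_R=\int_{-R}^Ru(t,x)\,dx-2R,\quad \sigma_R^2=\Var(G_R).
\end{equation}

Let $Z$ be a standard normal variable and $\phi$ its density. Huang, Nualart and Viitasaari \cite{HNV} used the Malliavin--Stein method to prove that, if $\sigma_R>0$, then
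\begin{equation}\label{eq:HNV}
d_{TV}(F_R,Z):=\sup_{B\in\mathcal B(\R)}|P(F_R\in B)-P(Z\in B)|\le \frac C{\sqrt R}.
\end{equation}
This estimate has since been carried over to many other noises, equations and observables; see for instance \cite{CKNP}. Recently, Li and Milesis \cite{LM} obtained the rate $R^{-1/2}$ in Kolmogorov distance for averages of merely measurable functions of $u$. For $F_R$ itself, the strongest result we know is that of Kuzgun and Nualart \cite{KN}, who showed that the density $f_R$ of $F_R$ satisfies
\begin{equation}\label{eq:KN}
\sup_{x\in\R}|f_R(x)-\phi(x)|\le \frac C{\sqrt R}.
\end{equation}
They assume that $\sigma$ is of class $C^2$, that $\sigma''$ has polynomial growth, and that $\E|\sigma(u(t,0))|^{-q}<\infty$ for some $q>10$. By \cite[Lemma 4.3]{LM}, the last condition holds as soon as $\sigma(1)\ne0$.

These results are upper bounds. They do not identify the error, or tell whether $R^{-1/2}$ is its true order. Optimal rates and Edgeworth expansions are available in a fixed Wiener chaos or a finite sum of chaoses \cite{NP,Man}, but $F_R$ is in general not of this type. The analogy with sums of independent variables nevertheless suggests a full expansion of $f_R$ in powers of $R^{-1/2}$. The difficulty is that repeated integration by parts requires higher Malliavin derivatives, which are not available when $\sigma$ is only Lipschitz.

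We show that the full expansion holds all the same. To describe its terms, let $\cK_j(s;x_1,\dots,x_j)$ be the joint cumulant of $u(s,x_1),\dots,u(s,x_j)$. For $y\in\R^{j-1}$ let $d(y)$ be the diameter of $\{0,y_1,\dots,y_{j-1}\}$, and set, for $j\ge2$,
\begin{equation}\label{eq:ab}
a_j=2\int_{\R^{j-1}}\cK_j(t;0,y)\,dy,\qquad
b_j=\int_{\R^{j-1}}d(y)\,\cK_j(t;0,y)\,dy .
\end{equation}
These integrals converge, and $a_2>0$ if $\sigma(1)\neq0$ (Proposition \ref{pro:cumulants}). Define polynomials $\Pi_r$, of degree at most $3r$, by the following identity of formal power series in $h$:
\begin{equation}\label{eq:Pi}
\exp\Big(\sum_{j\ge3}\lambda_j(h)\frac{z^j}{j!}\Big)=\sum_{r\ge0}\Pi_r(z)h^r,
\qquad
\lambda_j(h)=h^{j-2}\frac{a_j-b_jh^2}{(a_2-b_2h^2)^{j/2}}.
\end{equation}
Let $Q_r$ be obtained from $\Pi_r$ by replacing each power $z^n$ with the Hermite polynomial $H_n=(-1)^n\phi^{(n)}/\phi$. With $\gamma_j=a_j/a_2^{j/2}$, we have
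\[
Q_0=1,\qquad Q_1=\frac{\gamma_3}{6}H_3,\qquad
Q_2=\frac{\gamma_4}{24}H_4+\frac{\gamma_3^2}{72}H_6 .
\]
The polynomials $Q_r$ do not depend on $R$. The Edgeworth approximation of order $m$ is
\[
\phi_{m,R}(x)=\phi(x)\sum_{r=0}^mR^{-r/2}Q_r(x).
\]

\begin{theorem}\label{thm:edgeworth}
Let $\sigma$ be Lipschitz with $\sigma(1)\ne0$. For every $R\ge1$, the variable $F_R$ has a density $f_R$ in the Schwartz space. For all integers $m,k,N\ge0$ there is a constant $C$, depending only on $m,k,N,t$ and $\sigma$, such that for all $R\ge1$,
\begin{equation}\label{eq:main}
\sup_{x\in\R}\,(1+|x|)^N\left|\frac{d^k}{dx^k}\big(f_R(x)-\phi_{m,R}(x)\big)\right|
\le \frac{C}{R^{(m+1)/2}}.
\end{equation}
In particular, for every $m\ge 0$,
\begin{equation}\label{eq:mainTV}
\sup_{B\in\mathcal B(\R)}\left|P(F_R\in B)-\int_B\phi_{m,R}(x)\,dx\right|
\le\frac{C}{R^{(m+1)/2}}.
\end{equation}
\end{theorem}

\noindent
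{\it Remark.} If $\sigma(1)=0$, then $u\equiv1$ by uniqueness and $\sigma_R=0$. Our hypotheses are therefore exactly those of \eqref{eq:HNV}, which is the case $m=0$ of \eqref{eq:mainTV}. The case $m=k=N=0$ of \eqref{eq:main} is \eqref{eq:KN}, without the assumption that $\sigma$ is $C^2$.

\medskip
Our second result gives the exact size of the error in the central limit theorem. It also covers the relative entropy and the relative Fisher information,
\[
\mathrm{Ent}(F_R)=\int_\R f_R\log\frac{f_R}{\phi}\,dx,\qquad
\mathrm I(F_R)=\int_{\{f_R>0\}}\Big(\frac{f_R'(x)}{f_R(x)}+x\Big)^2f_R(x)\,dx .
\]

\begin{theorem}\label{thm:exact}
Let $\sigma$ be Lipschitz with $\sigma(1)\ne0$.
\begin{itemize}
\item[(i)] As $R\to\infty$,
\begin{gather*}
d_{TV}(F_R,Z)=\frac{1+4e^{-3/2}}{6\sqrt{2\pi}}\,\frac{|\gamma_3|}{\sqrt R}+O(R^{-1}),\\
\mathrm{Ent}(F_R)=\frac{\gamma_3^2}{12R}+O(R^{-3/2}),\qquad
\mathrm I(F_R)=\frac{\gamma_3^2}{2R}+O(R^{-3/2}).
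\end{gather*}
If $\gamma_3=0$, then $d_{TV}(F_R,Z)=\frac{|\gamma_4|}{48R}\,\E|H_4(Z)|+O(R^{-3/2})$.
\item[(ii)] Let $U$ be the connected component of $\{\sigma\ne0\}$ that contains $1$. If $\sigma$ is monotone and not constant on $U$, then $\gamma_3\ne0$.
\item[(iii)] If $\sigma(1+v)=\sigma(1-v)$ for all $v$, then $\gamma_3=0$. For $\sigma(v)=\sqrt{1+(v-1)^2}$ we have in addition $\gamma_4>0$.
\end{itemize}
\end{theorem}

Thus the order $R^{-1/2}$ in \eqref{eq:HNV} is exact, at every $t>0$, for the parabolic Anderson model $\sigma(v)=v$. For symmetric coefficients it improves to $R^{-1}$, and this order is attained as well.

The proof of Theorem \ref{thm:edgeworth} works with characteristic functions and uses no Malliavin calculus. Its main point is Proposition \ref{pro:high}, which shows that $\E e^{i\theta F_R}$ decays faster than any power of $\theta$. Two earlier ideas enter there. One is to freeze the coefficient on a short final time interval, as in Fournier and Printems \cite{FP} and in \cite{LM}. The other is to condition on all the noise outside a family of separated blocks, as G\"otze and Hipp \cite{GH} do for weakly dependent sums. Freezing alone gives only a limited power of $\theta$, because the error is treated as a remainder. We let the blocks shrink as $|\theta|$ grows, and keep the freezing error inside each conditionally independent factor, where it only needs to be small relative to the Gaussian part. For low frequencies we combine the localization idea of Conus, Joseph and Khoshnevisan \cite{CJK} with Heinrich's factorization \cite{Heinrich}.

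Section \ref{sec:prel} collects the tools. Theorems \ref{thm:edgeworth} and \ref{thm:exact} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}, and the appendix contains a bound on negative moments.

\section{Preliminaries}\label{sec:prel}

For a Borel set $A\subset\R_+\times\R$, let $\cG(A)$ be the $\sigma$-field generated by the null sets and by the variables $W(B)$, where $B\subset A$ has finite measure. Sets that are disjoint up to Lebesgue null sets generate independent $\sigma$-fields. The filtration is $\mathcal F_s=\cG([0,s]\times\R)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\kappa_j(X)$ for the $j$th cumulant of $X$, and $L>0$ for a Lipschitz constant of $\sigma$. Positive constants $C,c$ may change from line to line. They may depend on $t$, $\sigma$ and fixed exponents, but never on $R$ or on the Fourier variable $\theta$.

\subsection{Basic properties of the solution}
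For an adapted, jointly measurable field $X$ and $p\ge2$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t\int_\R X(s,y)\,W(ds,dy)\Big\|_p^2\le C_p\int_0^t\int_\R\|X(s,y)\|_p^2\,dy\,ds .
\end{equation}
Since $p_r^2=(4\pi r)^{-1/2}p_{r/2}$, we will use Gronwall's lemma in the following form. If $g\ge0$ is bounded and measurable on $[s,t]\subset[0,t]$ and
\[
g(r)\le\alpha+C\int_s^r(r-r')^{-1/2}g(r')\,dr',\qquad s\le r\le t,
\]
then $g\le C'\alpha$, where $C'$ depends only on $C$ and $t$.

The field $u$ has a continuous version and is stationary in space. For $p\ge2$, $r,s\in[0,t]$ and $x,y\in\R$, it satisfies the standard bounds (see \cite{Walsh,Kh})
\begin{equation}\label{eq:holder}
\|u(s,x)\|_p\le C,\qquad
\|u(s,x)-u(r,y)\|_p\le C\big(|s-r|^{1/4}+|x-y|^{1/2}\big).
\end{equation}
If $\tilde u$ solves \eqref{eq:she} with another Lipschitz coefficient $\tilde\sigma$, then \eqref{eq:BDG} and Gronwall's lemma yield
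\begin{equation}\label{eq:stability}
\sup_{s\le t,\,x\in\R}\|u(s,x)-\tilde u(s,x)\|_p\le C(p,L,t)\,\|\sigma-\tilde\sigma\|_\infty .
\end{equation}
For a bounded interval $J$, the stochastic Fubini theorem gives
\begin{equation}\label{eq:fubini}
\int_J(u(t,x)-1)\,dx=\int_0^t\int_\R (p_{t-r}*\1_J)(y)\,\sigma(u(r,y))\,W(dr,dy).
\end{equation}

We also need the comparison principle (\cite{Mueller}, \cite[Theorem 1.1]{CK}). Consider two solutions with the same Lipschitz coefficient and the same noise, whose initial values satisfy $g_1\le g_2$ and $\int_\R e^{-ax^2}|g_i(x)|\,dx<\infty$ for all $a>0$. Then, almost surely, the first solution lies everywhere below the second.

\subsection{Localization}
The next lemma is a variant of the localization estimates in \cite{CJK} and \cite[Lemma 4.1]{LM}. It keeps track of the length $\eps$ of the time interval on which noise is discarded.

\begin{lemma}\label{lem:local}
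Let $p\ge2$, $0<\eps\le t$, $\ell>0$ and $x\in\R$. Set $I=(x-\ell,x+\ell)$ and
\[
A=\big([0,t-\eps]\times\R\big)\cup\big((t-\eps,t]\times I\big).
\]
For every $\sigma$-field $\mathcal A\supset\cG(A)$,
\[
\big\|u(t,x)-\E[u(t,x)\,|\,\mathcal A]\big\|_p\le Ce^{-\ell/\sqrt\eps},
\]
where $C$ depends only on $p,t$ and $\sigma$.
\end{lemma}

\begin{proof}
Let $\bar u$ solve \eqref{eq:mild} with $\1_A(s,y)W(ds,dy)$ in place of $W(ds,dy)$. Picard iteration shows that $\bar u$ is $\cG(A)$-measurable and has bounded moments, and $\bar u=u$ up to time $s=t-\eps$. Put $\delta(r,y)=\|u(r,y)-\bar u(r,y)\|_p^2$. By \eqref{eq:BDG} and \eqref{eq:holder}, for $s\le r\le t$,
\[
\delta(r,y)\le C\int_s^r\int_\R p_{r-r'}^2(y-z)\big(\delta(r',z)+\1_{I^c}(z)\big)\,dz\,dr' .
\]
The weight $w(y)=\exp(-2\operatorname{dist}(y,I^c)/\sqrt\eps)$ is bounded away from zero. It satisfies $\1_{I^c}\le w$ and $w(z)\le w(y)e^{2|y-z|/\sqrt\eps}$. Moreover, for $0<\tau\le\eps$,
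\[
\int_\R p_\tau^2(z)e^{2|z|/\sqrt\eps}\,dz\le 2(4\pi\tau)^{-1/2}e^{\tau/\eps}\le C\tau^{-1/2}.
\]
Hence the bounded function $g(r)=\sup_y\delta(r,y)/w(y)$ satisfies
\[
g(r)\le C\int_s^r(r-r')^{-1/2}(g(r')+1)\,dr',
\]
and so $g\le C$. This gives $\|u(t,x)-\bar u(t,x)\|_p\le Ce^{-\ell/\sqrt\eps}$. As $\bar u(t,x)$ is $\mathcal A$-measurable, the quantity in the statement is at most twice this norm.
\end{proof}

\subsection{Sums of one-dependent variables}
The following lemma goes back to Heinrich \cite{Heinrich}. We include its short proof.

\begin{lemma}\label{lem:heinrich}
Let $Y_1,\dots,Y_n$ be real random variables with $|Y_k|\le A$. Suppose that $(Y_j)_{j<k}$ is independent of $(Y_j)_{j>k}$ for each $k$. Then there is a holomorphic function $\Psi$ on the disc $|z|<1/(7A)$ such that
\[
\E e^{z(Y_1+\dots+Y_n)}=e^{\Psi(z)},\qquad \Psi(0)=0,\qquad|\Psi(z)|\le n .
\]
\end{lemma}

\begin{proof}
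On this disc, $\eta_k=e^{zY_k}-1$ satisfies $|\eta_k|\le1/6$. Set $M_k=\E\prod_{j\le k}(1+\eta_j)$ and $M_0=M_{-1}=1$. Expand the product as a sum over subsets of $\{1,\dots,k\}$, and group the subsets by the largest $i\ge0$ for which they contain $\{k-i+1,\dots,k\}$. By independence,
\[
M_k=M_{k-1}+\sum_{i=1}^k\E[\eta_{k-i+1}\cdots\eta_k]\,M_{k-i-1}.
\]
Suppose that $|M_j/M_{j-1}-1|\le1/2$ for $0\le j<k$. Then $|M_{k-i-1}/M_{k-1}|\le2^i$, and hence $|M_k/M_{k-1}-1|\le\sum_{i\ge1}3^{-i}=1/2$. By induction this bound holds for all $k$, and we take $\Psi=\sum_{k=1}^n\log(M_k/M_{k-1})$, with the principal logarithm.
\end{proof}

\section{Proof of Theorem \ref{thm:edgeworth}}\label{sec:thm1}

We first show that each cumulant of $G_R$ is an affine function of $R$, up to an exponentially small error. Set $\xi(s)=\E[\sigma^2(u(s,0))]$.

\begin{proposition}\label{pro:cumulants}
For each $j\ge2$ the integrals in \eqref{eq:ab} converge absolutely, and
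\begin{equation}\label{eq:cumulants}
|\kappa_j(G_R)-(a_jR-b_j)|\le Ce^{-cR}.
\end{equation}
Moreover, $a_2=2\int_0^t\xi(s)\,ds>0$, and for $R\ge1$ and $p\ge2$,
\begin{equation}\label{eq:variance}
cR\le\sigma_R^2\le CR,\qquad\|F_R\|_p\le C_p .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\{x_1,\dots,x_j\}$ has diameter $d>0$. These points split into two nonempty groups at distance at least $d/(j-1)$. Let $\ell=d/(2j)$, and replace each $u(t,x_i)$ by its conditional expectation given $\cG([0,t]\times(x_i-\ell,x_i+\ell))$. The new variables form two independent groups, so their joint cumulant is zero. A joint cumulant is a polynomial in mixed moments. Therefore H\"older's inequality and Lemma \ref{lem:local}, with $\eps=t$, give
\[
|\cK_j(t;x_1,\dots,x_j)|\le Ce^{-d/(2j\sqrt t)}.
\]
Since $d(y)\ge\max_i|y_i|$, the integrals in \eqref{eq:ab} converge. By multilinearity and stationarity,
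\[
\kappa_j(G_R)=\int_{[-R,R]^j}\cK_j(t;x)\,dx=\int_{\R^{j-1}}\cK_j(t;0,y)\,(2R-d(y))_+\,dy .
\]
Writing $(2R-d)_+=2R-d+(d-2R)_+$, we obtain \eqref{eq:cumulants}.

The variance is computed as in \cite{HNV}. By \eqref{eq:fubini},
\[
\frac{\sigma_R^2}{R}=\int_0^t\xi(s)\int_\R p_{2(t-s)}(z)\Big(2-\frac{|z|}R\Big)_+dz\,ds .
\]
This is positive, because $\xi$ is continuous and $\xi(0)=\sigma^2(1)$, and it increases to $2\int_0^t\xi(s)\,ds$ as $R\to\infty$. Finally, \eqref{eq:BDG} and \eqref{eq:fubini} give $\|G_R\|_p^2\le C_pR$.
\end{proof}

Let $\psi_R(\theta)=\E e^{i\theta F_R}$. The next estimate is the core of the argument.

\begin{proposition}\label{pro:high}
For every $N\ge0$ there is a constant $C$ such that
\[
|\psi_R(\theta)|\le CR\,|\theta|^{-N}\qquad\text{for all }R\ge1,\ \theta\ne0 .
\]
\end{proposition}

\begin{proof}
We may assume that $|\theta|\ge\theta_0$, for a large constant $\theta_0$ independent of $R$. Set
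\[
n=\lceil R|\theta|^{4/9}\rceil,\qquad\ell=\frac{2R}n,\qquad\eps=\ell^4,\qquad s=t-\eps .
\]
Then
\begin{equation}\label{eq:ell}
|\theta|^{-4/9}\le\ell\le2|\theta|^{-4/9},
\end{equation}
and we take $\theta_0$ so large that $\ell\le1$ and $\eps\le t$. We proceed in three steps.

\medskip\noindent
{\it Step 1: Conditional independence.}
Divide $[-R,R]$ into consecutive intervals $J_1,\dots,J_n$ of length $\ell$. Let $x_k$ be the midpoint of $J_k$, let $J_k'$ be its middle third, and put $B_k=(s,t]\times J_k'$. Define
\[
\cH=\cG\big((B_1\cup\dots\cup B_n)^c\big),\qquad \cH_k=\cH\vee\cG(B_k),
\]
and
\[
X_k=\int_{J_k}(u(t,x)-1)\,dx,\qquad Y_k=\E[X_k\,|\,\cH_k].
\]
If $x\in J_k$, then $(x-\ell/3,x+\ell/3)$ meets no $J_j'$ with $j\ne k$. Since $\sqrt\eps=\ell^2$, Lemma \ref{lem:local} gives $\|X_k-Y_k\|_2\le C\ell e^{-1/(3\ell)}$. The $\sigma$-fields $\cH,\cG(B_1),\dots,\cG(B_n)$ are independent, so $Y_1,\dots,Y_n$ are conditionally independent given $\cH$. As $G_R=\sum_kX_k$, it follows that
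\begin{equation}\label{eq:product}
|\psi_R(\theta)|\le\E\prod_{k=1}^n\big|\E[e^{i\theta Y_k/\sigma_R}\,|\,\cH]\big|+CR|\theta|e^{-1/(3\ell)} .
\end{equation}

\medskip\noindent
{\it Step 2: The conditional law of one block.}
Put $\varsigma_k=\sigma(u(s,x_k))$. By \eqref{eq:fubini},
\[
X_k=X_k'+\varsigma_kW((s,t]\times J_k)+E_k,
\]
where $X_k'$ is $\mathcal F_s$-measurable and
\begin{align*}
E_k={}&\int_s^t\int_\R(p_{t-r}*\1_{J_k}-\1_{J_k})(y)\,\sigma(u(r,y))\,W(dr,dy)\\
&+\int_s^t\int_{J_k}\big(\sigma(u(r,y))-\varsigma_k\big)\,W(dr,dy).
\end{align*}
For any bounded interval $J$, Jensen's inequality gives
\[
\|p_\tau*\1_J-\1_J\|_{L^2(\R)}^2\le\int_\R p_\tau(z)\,2|z|\,dz\le2\sqrt\tau .
\]
Thus, by \eqref{eq:BDG} and \eqref{eq:holder}, for every $p\ge2$,
\begin{equation}\label{eq:Ek}
\|E_k\|_p^2\le C\eps\sqrt\eps+C\eps\ell(\sqrt\eps+\ell)\le C\ell^6 .
\end{equation}
Let $v=(\ell^5/3)^{1/2}$, so that $v^2$ is the area of $B_k$. Then $Z_k=W(B_k)/v$ is standard normal and independent of $\cH$. The variables $X_k'$, $\varsigma_k$ and $W((s,t]\times(J_k\setminus J_k'))$ are $\cH$-measurable. Hence
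\begin{equation}\label{eq:Yk}
Y_k=Y_k'+v\varsigma_k(Z_k+\rho_k),\qquad \rho_k=\frac{\E[E_k\,|\,\cH_k]}{v\varsigma_k},
\end{equation}
where $Y_k'$ is $\cH$-measurable. By \eqref{eq:holder} and Lemma \ref{lem:negative} in the appendix, each positive or negative moment of $|\varsigma_k|$ is bounded uniformly in $k,R,\theta$. Together with \eqref{eq:Ek} and H\"older's inequality, this gives $\|\rho_k\|_p\le C_p\ell^{1/2}$ for all $p\ge2$. Consider the event
\[
\Omega_0=\bigcap_{k=1}^n\Big\{\ell^{1/8}\le|\varsigma_k|\le\ell^{-1/8},\ \
\E\big[|\rho_k|^3\,\big|\,\cH\big]\le\tfrac18\Big\}\in\cH .
\]
By Markov's inequality, for every $p\ge2$,
\begin{equation}\label{eq:bad}
P(\Omega_0^c)\le C_p\,n\,\ell^{p/8}=2C_pR\,\ell^{p/8-1}.
\end{equation}

\medskip\noindent
{\it Step 3: The product.}
Let $V$ be a real variable with $\Var V\ge1/4$ and $\|V\|_3\le2$, and let $V'$ be an independent copy. From $\cos a\le1-a^2/2+|a|^3/6$ we get, for $|\mu|\le1/88$,
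\begin{equation}\label{eq:elementary}
|\E e^{i\mu V}|^2=\E\cos(\mu(V-V'))\le1-\frac{\mu^2}4+11|\mu|^3\le e^{-\mu^2/8}.
\end{equation}
On $\Omega_0$, the conditional $L^2$ and $L^3$ norms of $\rho_k$ given $\cH$ are at most $1/2$. Also $\|Z_k\|_3\le3/2$. By the triangle inequality, the conditional law of $Z_k+\rho_k$ therefore satisfies both assumptions on $V$.

In view of \eqref{eq:Yk}, we apply \eqref{eq:elementary} at the $\cH$-measurable point $\mu_k=\theta v\varsigma_k/\sigma_R$. By \eqref{eq:variance} and \eqref{eq:ell}, the ratio $\theta^2v^2/\sigma_R^2$ lies between $c\ell^{1/2}/R$ and $C\ell^{1/2}/R$. So, on $\Omega_0$,
\[
\frac{c\,\ell^{3/4}}{R}\le\mu_k^2\le C\ell^{1/4}.
\]
The upper bound gives $|\mu_k|\le1/88$ if $\theta_0$ is large. Since $n=2R/\ell$, the lower bound then shows that on $\Omega_0$ the product in \eqref{eq:product} is at most
\[
\exp\Big(-\frac1{16}\sum_{k=1}^n\mu_k^2\Big)\le\exp(-c\ell^{-1/4}).
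\]
Combining this with \eqref{eq:product} and \eqref{eq:bad}, we obtain
\[
|\psi_R(\theta)|\le \exp(-c\ell^{-1/4})+C_pR\,\ell^{p/8-1}+CR|\theta|e^{-1/(3\ell)} .
\]
As $p$ is arbitrary, the result follows from \eqref{eq:ell}.
\end{proof}

The Fourier transform of $H_n\phi$ is $(i\theta)^ne^{-\theta^2/2}$. Hence that of $\phi_{m,R}$ is
\[
\psi_{m,R}(\theta):=\int_\R e^{i\theta x}\phi_{m,R}(x)\,dx=e^{-\theta^2/2}\sum_{r=0}^mR^{-r/2}\,\Pi_r(i\theta).
\]

\begin{proposition}\label{pro:fourier}
For all integers $m,N\ge0$ there is a constant $C$ such that
\[
|\psi_R(\theta)-\psi_{m,R}(\theta)|\le CR^{-(m+1)/2}(1+|\theta|)^{-N}
\qquad\text{for all }R\ge1,\ \theta\in\R .
\]
\end{proposition}

\begin{proof}
If $|\theta|\ge R^{1/8}$, then $R\le|\theta|^8$, and each of the two functions satisfies the bound separately. For $\psi_R$ this is Proposition \ref{pro:high}, and for $\psi_{m,R}$ it follows from the Gaussian factor. So let $|\theta|\le R^{1/8}$. In this range we may assume that $R$ is large. We write $O(R^{-\infty})$ for a quantity that is $O(R^{-q})$ for every $q$, uniformly in these $\theta$.

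\medskip\noindent
{\it Step 1: Reduction to bounded one-dependent variables.}
This time take $n=\lceil R^{7/8}\rceil$ and $\ell=2R/n\in[R^{1/8},2R^{1/8}]$. Divide $[-R,R]$ into consecutive intervals $J_k$ of length $\ell$, and let $J_k^*$ be the interval of length $2\ell$ with the same center as $J_k$. Set
\[
X_k=\int_{J_k}(u(t,x)-1)\,dx,\qquad
\bar X_k=\E\big[X_k\,\big|\,\cG([0,t]\times J_k^*)\big],
\]
and let $Y_k=\bar X_k\1_{\{|\bar X_k|\le R^{1/4}\}}$ and $S=\sum_kY_k$. Lemma \ref{lem:local}, with $\eps=t$, gives $\|X_k-\bar X_k\|_p\le C\ell e^{-c\ell}$. For any $q>p$ we also have
\[
\E|\bar X_k-Y_k|^p\le R^{-(q-p)/4}\,\E|\bar X_k|^q\le C_qR^{p/4-q/8}.
\]
Hence $\|G_R-S\|_p=O(R^{-\infty})$ for every $p\ge2$. Cumulants are polynomials in the moments, and the moments of $G_R$ grow polynomially in $R$. So, for each fixed $j\ge1$,
\begin{equation}\label{eq:replace}
\kappa_j(S)=\kappa_j(G_R)+O(R^{-\infty}),\qquad
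\psi_R(\theta)=\E e^{i\theta S/\sigma_R}+O(R^{-\infty}).
\end{equation}

The sets $\bigcup_{j<k}J_j^*$ and $\bigcup_{j>k}J_j^*$ share at most one point. Thus Lemma \ref{lem:heinrich} applies with $A=R^{1/4}$. At $z=i\theta/\sigma_R$ we have $7A|z|\le CR^{-1/8}$, and Cauchy's estimates give, for any fixed $M$,
\[
\Psi(z)=\sum_{j=1}^M\kappa_j(S)\frac{z^j}{j!}+O\big(R^{1-(M+1)/8}\big).
\]
Let $\beta=(m+1)/2+N/8$, and fix $M\ge m+3$ with $(M+1)/8-1\ge\beta$. By Proposition \ref{pro:cumulants}, $\kappa_j(G_R)/\sigma_R^j=\lambda_j(R^{-1/2})+O(R^{-\infty})$ for $j\ge3$. Using \eqref{eq:replace}, we arrive at
\begin{equation}\label{eq:psi}
\psi_R(\theta)=\exp\Big(-\frac{\theta^2}2+\Lambda_\theta(R^{-1/2})+O(R^{-\beta})\Big)+O(R^{-\beta}),
\end{equation}
where $\Lambda_\theta(h)=\sum_{j=3}^M\lambda_j(h)(i\theta)^j/j!$.

\medskip\noindent
{\it Step 2: Expansion in $h$.}
Let $r_\theta=c(1+|\theta|)^{-3}$, with $c$ small. On the complex disc $|h|\le r_\theta$, the function $\Lambda_\theta$ is holomorphic and
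\[
|\Lambda_\theta(h)|\le C\sum_{j=3}^M|h|^{j-2}|\theta|^j\le C,
\]
because $j\le3(j-2)$. By \eqref{eq:Pi}, the Taylor coefficients of $e^{\Lambda_\theta}$ up to order $m$ are the numbers $\Pi_r(i\theta)$. Since $(1+|\theta|)^3\le8R^{3/8}$, we have $R^{-1/2}\le r_\theta/2$ for large $R$. Cauchy's estimates now give
\[
\Big|e^{\Lambda_\theta(R^{-1/2})}-\sum_{r=0}^mR^{-r/2}\Pi_r(i\theta)\Big|\le C(1+|\theta|)^{3m+3}R^{-(m+1)/2}.
\]
With \eqref{eq:psi}, this yields
\[
|\psi_R(\theta)-\psi_{m,R}(\theta)|\le Ce^{-\theta^2/2}(1+|\theta|)^{3m+3}R^{-(m+1)/2}+CR^{-\beta}.
\]
Both terms are of the required size, since $R^{-N/8}\le 2^N(1+|\theta|)^{-N}$.
\end{proof}

It remains to estimate the derivatives in $\theta$ and to invert the Fourier transform.

\begin{proof}[Proof of Theorem \ref{thm:edgeworth}]
Let $g=\psi_R-\psi_{2m+1,R}$. By Proposition \ref{pro:fourier}, for every $N$,
\[
|g(\theta)|\le CR^{-(m+1)}(1+|\theta|)^{-2N}.
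\]
By \eqref{eq:variance}, each derivative of $g$ is bounded, uniformly in $R\ge1$. On an interval $I$ of length one, the Landau--Kolmogorov interpolation inequality reads
\[
\sup_I|g^{(j)}|\le C_j\Big(\sup_I|g|+\big(\sup_I|g|\big)^{1/2}\big(\sup_I|g^{(2j)}|\big)^{1/2}\Big).
\]
Taking $I=[\theta,\theta+1]$, we get, for all $j$ and $N$,
\[
|g^{(j)}(\theta)|\le CR^{-(m+1)/2}(1+|\theta|)^{-N}.
\]
The explicit function $\psi_{2m+1,R}-\psi_{m,R}$ satisfies the same bounds. Therefore
\[
\big\{R^{(m+1)/2}(\psi_R-\psi_{m,R}):R\ge1\big\}
\]
is a bounded subset of the Schwartz space. In particular $\psi_R$ is a Schwartz function, so $F_R$ has a Schwartz density. The inverse Fourier transform is continuous on the Schwartz space, which proves \eqref{eq:main}. Integrating \eqref{eq:main} with $k=0$ and $N=2$ gives \eqref{eq:mainTV}.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:thm2}

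We start with a correlation inequality that determines the sign of $\gamma_3$. It rests on the positivity of the Malliavin derivative, an idea already used in \cite{CKNP,KN}. Set
\[
\Gamma(s,x)=\Cov\big(\sigma^2(u(s,0)),u(s,x)\big).
\]

\begin{proposition}\label{pro:sign}
Let $\sigma\ge0$ be Lipschitz. If $\sigma$ is nondecreasing, then $\Gamma\ge0$ on $[0,t]\times\R$. If $\sigma$ is nonincreasing, then $\Gamma\le0$.
\end{proposition}

\begin{proof}
By mollification and \eqref{eq:stability}, we may assume that $\sigma$ is smooth, with $\sigma'$ and $\sigma''$ bounded. We recall from \cite{HNV,Nualart} that, for $r<\tau$, the Malliavin derivative satisfies $\|D_{r,z}u(\tau,y)\|_p\le Cp_{\tau-r}(y-z)$ and
\begin{align*}
D_{r,z}u(\tau,y)={}&p_{\tau-r}(y-z)\sigma(u(r,z))\\
&+\int_r^\tau\int_\R p_{\tau-r'}(y-y')\sigma'(u(r',y'))D_{r,z}u(r',y')\,W(dr',dy').
\end{align*}
Fix $(s,x)$. By \eqref{eq:mild} and the duality between $D$ and the stochastic integral,
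\[
\Gamma(s,x)=2\int_0^s\E\big[(\sigma\sigma')(u(s,0))\,V_r(s,0)\big]\,dr,
\]
where
\[
V_r(\tau,y)=\int_\R D_{r,z}u(\tau,y)\,p_{s-r}(x-z)\sigma(u(r,z))\,dz .
\]
It suffices to show that $V_r\ge0$. For $r<s$, the field $V_r$ is the mild solution on $[r,s]$ of $\partial_\tau V=\frac12\Delta V+\sigma'(u)V\dot W$, with initial value
\[
g(z)=p_{s-r}(x-z)\sigma^2(u(r,z))\ge0 .
\]
For $\alpha>0$, let $u^\alpha$ solve the equation in \eqref{eq:she} on $[r,s]$ with initial value $u(r,\cdot)+\alpha g$. The comparison principle, applied conditionally on $\mathcal F_r$, gives $u^\alpha\ge u$. By \eqref{eq:BDG} and Gronwall's lemma, $\|u^\alpha-u\|_4\le C\alpha$ on $[r,s]\times\R$, where $C$ may depend on $s-r$. Moreover,
\[
|\sigma(u^\alpha)-\sigma(u)-\alpha\sigma'(u)V_r|\le L|u^\alpha-u-\alpha V_r|+\|\sigma''\|_\infty|u^\alpha-u|^2,
\]
so the same argument gives $\|u^\alpha-u-\alpha V_r\|_2\le C\alpha^2$. Thus $V_r$ is the limit in $L^2(\Omega)$ of $(u^\alpha-u)/\alpha\ge0$ as $\alpha\downarrow0$.
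\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The first two steps prove (i), and the last two prove (ii) and (iii).

\medskip\noindent
{\it Step 1: Total variation.}
Theorem \ref{thm:edgeworth} with $m=1$ gives
\[
d_{TV}(F_R,Z)=\frac12\int_\R|f_R-\phi|\,dx=\frac{|\gamma_3|}{12\sqrt R}\int_\R|H_3|\phi\,dx+O(R^{-1}).
\]
Since $H_3\phi=-(H_2\phi)'$ and the zeros of $H_3$ are $0,\pm\sqrt3$, the last integral equals $2\phi(0)+8\phi(\sqrt3)=2(1+4e^{-3/2})/\sqrt{2\pi}$. If $\gamma_3=0$, then $Q_1=0$ and $Q_2=\gamma_4H_4/24$, and we use $m=2$ instead.

\medskip\noindent
{\it Step 2: Entropy and Fisher information.}
We separate a central interval from the tails, as is done for independent sums in \cite{BCG1,BCG2}. Let $R$ be large, put $T=\sqrt{6\log R}$, and write $f_R=(1+w)\phi$. We apply Theorem \ref{thm:edgeworth} with $m=7$. On $[-T,T]$ we have $\phi\ge cR^{-3}$, and therefore
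\begin{equation}\label{eq:center}
|w-R^{-1/2}Q_1|+|w'-R^{-1/2}Q_1'|\le CR^{-1}(1+|x|)^{21}.
\end{equation}
In particular $\sup_{[-T,T]}|w|\to0$. If $|x|\ge T-1$, then $x^2\ge5\log R$, and the same expansion gives
\begin{equation}\label{eq:tail}
\phi(x)+f_R(x)+|f_R''(x)|\le CR^{-2}(1+|x|)^{-4}.
\end{equation}

The entropy is the integral of the nonnegative function $f_R\log(f_R/\phi)-f_R+\phi$. As $f_R\le C$, this function is at most $C(1+x^2)f_R+\phi$. By \eqref{eq:tail}, its integral over $|x|>T$ is $O(R^{-2})$. On $[-T,T]$ it equals $(w^2/2+O(|w|^3))\phi$. Hence, by \eqref{eq:center},
\[
\mathrm{Ent}(F_R)=\frac{\E[Q_1(Z)^2]}{2R}+O(R^{-3/2})=\frac{\gamma_3^2}{12R}+O(R^{-3/2}).
\]

The integrand of $\mathrm I(F_R)$ equals $\phi\,(w')^2/(1+w)$. By \eqref{eq:center}, its integral over $[-T,T]$ is
\[
\frac{\E[Q_1'(Z)^2]}{R}+O(R^{-3/2})=\frac{\gamma_3^2}{2R}+O(R^{-3/2}).
\]
Now let $|x|>T$ with $f_R(x)>0$, and set $K(x)=\sup_{|y-x|\le1}(f_R(y)+|f_R''(y)|)$. Since $f_R\ge0$, Taylor's formula gives $|f_R'(x)|\le f_R(x)/\delta+\delta K(x)/2$ for $0<\delta\le1$. Choosing $\delta=(f_R(x)/K(x))^{1/2}$, we get $f_R'(x)^2/f_R(x)\le3K(x)$. The integrand is thus at most $6K(x)+2x^2f_R(x)$, and by \eqref{eq:tail} the tails contribute $O(R^{-2})$.

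\medskip\noindent
{\it Step 3: Monotone coefficients.}
For $\tau\le t$ and $x_1,\dots,x_j\in\R$, consider the martingales
\[
M_r^i=\E[u(\tau,x_i)-1\,|\,\mathcal F_r]=\int_\R p_{\tau-r}(x_i-z)(u(r,z)-1)\,dz,\qquad r<\tau.
\]
Their brackets are read off from \eqref{eq:mild}. It\^o's formula gives, for $j=3$ and $j=4$,
\begin{equation}\label{eq:ito}
\begin{split}
\cK_j(\tau;x_1,\dots,x_j)=\sum_{i<k}\int_0^\tau\int_\R{}& p_{\tau-r}(x_i-y)\,p_{\tau-r}(x_k-y)\\
&\times\Cov\Big(\sigma^2(u(r,y)),\prod_{l\ne i,k}M_r^l\Big)\,dy\,dr .
\end{split}
\end{equation}
For $j=3$ this is the formula for $\E[M_\tau^1M_\tau^2M_\tau^3]$. For $j=4$, subtracting the three products of second moments from the fourth moment turns the expectations into covariances.

Assume the hypothesis of (ii). Each finite endpoint of $U$ is a constant solution of the equation, so $u$ takes values in $\overline U$ by comparison. Hence $u$ also solves \eqref{eq:she} with coefficient $|\sigma|\1_U$ and with noise $W$ or $-W$. This coefficient is Lipschitz and not constant. It is monotone on $\R$, because $U$ must be unbounded in the direction in which $|\sigma|$ increases. We may therefore assume that $\sigma$ is nonnegative, monotone on $\R$ and not constant.

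By Proposition \ref{pro:sign}, the continuous function $\Gamma$ has constant sign. Integrating \eqref{eq:ito} with $j=3$, and using stationarity and Tonelli's theorem, we find
\[
a_3=6\int_0^t\int_\R\Gamma(s,x)\,dx\,ds .
\]
Suppose that $a_3=0$. Then $\Gamma(s,0)=0$ for all $s\in[0,t]$. If $X,X'$ are independent copies of $u(s,0)$, this says that
\[
\E\big[(\sigma^2(X)-\sigma^2(X'))(X-X')\big]=0 .
\]
The integrand has constant sign, so $\sigma(X)=\sigma(X')$ almost surely. Thus $\sigma(u(s,y))=\sqrt{\xi(s)}$ almost surely, for each $s\le t$ and $y\in\R$. By \eqref{eq:mild}, $u(t,0)$ is then a nondegenerate Gaussian variable. Since $\sigma(u(t,0))$ is almost surely constant, $\sigma$ is constant on $\R$. This contradiction proves (ii).

\medskip\noindent
{\it Step 4: Symmetric coefficients.}
If $\sigma(1+v)=\sigma(1-v)$, then $2-u$ solves \eqref{eq:she} with noise $-W$. Hence $G_R$ has a symmetric law, and $a_3=0$ by \eqref{eq:cumulants}.

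Now let $\sigma^2(v)=1+(v-1)^2$, and take $j=4$ in \eqref{eq:ito}. If $l,l'$ are the two indices other than $i,k$, the covariance there equals
\[
\int_{\R^2}p_{\tau-r}(x_l-z)p_{\tau-r}(x_{l'}-z')
\big[\cK_4(r;y,y,z,z')+2\cK_2(r;y,z)\cK_2(r;y,z')\big]\,dz\,dz'.
\]
Here $\cK_2(r;y,z)=\int_0^r\xi(r')p_{2(r-r')}(y-z)\,dr'>0$ for $r>0$. So the bounded function $g(\tau)=\sup_{x\in\R^4}\max\{-\cK_4(\tau;x),0\}$ satisfies
\[
g(\tau)\le C\int_0^\tau(\tau-r)^{-1/2}g(r)\,dr,
\]
and it vanishes by Gronwall's lemma. Inserting $\cK_4\ge0$ into \eqref{eq:ito} gives $\cK_4(t;\cdot)>0$. Hence $a_4>0$.
\end{proof}

\section{Appendix}

The following lemma was used in Proposition \ref{pro:high}. At a fixed time it is due to Li and Milesis \cite[Lemma 4.3]{LM}. We need it uniformly in time, so we give a proof. Step 1 is the stopping time argument of Mueller \cite{Mueller} (see also \cite{CJK2,MN}), with attention to uniformity in the coefficient.

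\begin{lemma}\label{lem:negative}
Let $\sigma$ be Lipschitz with $\sigma(1)\ne0$. Then, for every $p>0$,
\[
\sup_{0\le s\le t}\,\sup_{x\in\R}\,\E|\sigma(u(s,x))|^{-p}<\infty .
\]
\end{lemma}

\begin{proof}
By stationarity we may take $x=0$. Let $\mathcal L$ be the class of $L$-Lipschitz functions $\rho$ with $\rho(0)=0$.

\medskip\noindent
{\it Step 1.}
Let $v$ solve \eqref{eq:she} with a coefficient $\rho\in\mathcal L$. We claim that, for every $N$,
\begin{equation}\label{eq:small}
P(v(s,0)\le\eta)\le C(N,L,t)\,\eta^N,\qquad s\le t,\ \eta>0 .
\end{equation}

First let $w$ be the solution with a coefficient in $\mathcal L$ and initial value $\1_{[-1,1]}$. Write $w(s,\cdot)=p_s*\1_{[-1,1]}+\mathcal I(s,\cdot)$. For $s\le1$ and $|x|\le1$, the first term is at least $P(0\le Z\le1)>1/3$. The stochastic convolution $\mathcal I$ vanishes at $s=0$. On $[0,1]\times\R$ it satisfies the increment bound in \eqref{eq:holder}, with a constant depending only on $p$ and $L$. Kolmogorov's continuity theorem gives $\E\sup_{[0,\delta]\times[-1,1]}|\mathcal I|\le C(L)\delta^{1/8}$ for $\delta\le1$. Hence, with $C_0=12C(L)$,
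\begin{equation}\label{eq:onestep}
P\Big(\inf_{[0,\delta]\times[-1,1]}w\le\tfrac14\Big)\le C_0\delta^{1/8}.
\end{equation}

Let $T_k=\inf\{s\ge0:\min_{|x|\le1}v(s,x)\le4^{-k}\}$, so that $T_0=0$. By comparison $v\ge0$, and by continuity $4^kv(T_k,\cdot)\ge\1_{[-1,1]}$ on $\{T_k<\infty\}$. On this event, by the strong Markov property, $4^kv(T_k+\cdot,\cdot)$ solves the equation with coefficient $4^k\rho(4^{-k}\,\cdot)\in\mathcal L$ and a white noise independent of $\mathcal F_{T_k}$. The comparison principle and \eqref{eq:onestep} give
\[
P(T_{k+1}-T_k\le\delta\,|\,\mathcal F_{T_k})\le C_0\delta^{1/8}\qquad\text{on }\{T_k<\infty\}.
\]
Choose $\delta$, and then $\beta>0$, so that $C_0\delta^{1/8}+e^{-\beta\delta}\le4^{-N}$. By induction, $\E e^{-\beta T_k}\le4^{-Nk}$. Therefore
\[
P(v(s,0)\le4^{-k})\le P(T_k\le t)\le e^{\beta t}4^{-Nk},
\]
which proves \eqref{eq:small}.

\medskip\noindent
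{\it Step 2.}
Let $0<\eta<|\sigma(1)|/2$. The closed set $S=\{y:|\sigma(y)|\le\eta\}$ lies at distance at least $d=|\sigma(1)|/(2L)$ from $1$. Let $y_-$ and $y_+$ be the points of $S$ nearest to $1$ on the left and on the right, when they exist. If $u(s,0)\in S$, then
\begin{equation}\label{eq:cross}
\frac{u(s,0)-y}{1-y}\le0
\end{equation}
for $y=y_-$ or $y=y_+$. Fix one of these points $y$, and let $\tilde u$ solve \eqref{eq:she} with coefficient $\sigma-\sigma(y)$. By \eqref{eq:stability}, $\|u(s,0)-\tilde u(s,0)\|_N\le C\eta$ for every $N\ge2$. The field $v=(\tilde u-y)/(1-y)$ starts from $1$ and solves \eqref{eq:she} with the coefficient
\[
\rho(a)=\frac{\sigma(y+(1-y)a)-\sigma(y)}{1-y},
\]
which belongs to $\mathcal L$. The event \eqref{eq:cross} implies $v(s,0)\le|u(s,0)-\tilde u(s,0)|/d$. By \eqref{eq:small} and Markov's inequality, its probability is at most
\[
P\big(v(s,0)\le\sqrt\eta/d\big)+P\big(|u(s,0)-\tilde u(s,0)|>\sqrt\eta\big)\le C\eta^{N/2}.
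\]
Thus $P(|\sigma(u(s,0))|\le\eta)\le C\eta^{N/2}$ for every $N$, uniformly in $s\le t$. The lemma follows.
\end{proof}

\end{document}
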